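# Calderón–Zygmund inequalities for p > 2: a criterion, and the case of bounded Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a complete manifold with Ricci curvature bounded below, we prove that the $L^p$ Calderón–Zygmund inequality for $p>2$ is equivalent, up to the endpoint exponent, to an $L^p$ Hessian bound for harmonic functions, and to one for the heat semigroup. The same method extends the Auscher–Coulhon–Duong–Hofmann theorem to covariant Riesz transforms on vector bundles. We then treat manifolds with bounded Ricci curvature. The inequality can fail for every $p>2$ on a Ricci-flat manifold. Under volume noncollapsing it holds for $p<4$ in all dimensions and for all $p$ in dimension four, but it can fail for large $p$ in every dimension at least five.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian $n$-manifold, $\Delta=\operatorname{tr}\operatorname{Hess}$, and $P_t=e^{t\Delta}$. The Calderón–Zygmund inequality is
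$$\|\operatorname{Hess}u\|_p\le C(\|u\|_p+\|\Delta u\|_p),\qquad u\in C_c^\infty(M).\tag*{CZ$(p)$}$$

### Previous results

Suppose $\operatorname{Ric}\ge-K$. Then CZ$(2)$ follows from Bochner's formula, and Cao, Cheng and Thalmaier [CCT] proved CZ$(p)$ for $1<p<2$. For $p>2$ it can fail even under nonnegative sectional curvature [DN, MV, HMRV]. It is known for all $p>2$ under each of the following additional hypotheses.

* The injectivity radius is positive: Güneysu–Pigola [GP1] for bounded Ricci curvature, and Marini–Meda–Pigola–Veronelli [MMPV] in general. See [HZ] for a synthetic version.
* Both $|\mathrm{Rm}|^2$ and a quadratic expression in $\nabla\operatorname{Ric}$ are in the Kato class [CCT].
* The sectional curvature is bounded: Pigola [Pi] for $p>\max(2,n/2)$, and Han–Wang [HW] for all $p$.

For covariant Riesz transforms on forms and $p>2$, a conjecture of [BDG] has been proved under Kato conditions on the curvature and its derivative [CTW], and under bounded curvature [HW].

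Following [GP1], the authors of [CCT] ask under which conditions CZ$(p)$ holds for $p>2$ without control of the injectivity radius. For the scalar first-order Riesz transform, necessary and sufficient conditions are known in terms of the heat semigroup [ACDH] and of harmonic functions [Sh, CJKS]. As [CCT] points out, that theory uses a Poincaré inequality which has no analogue for Hessians or forms. We remove this obstacle.

### Results

Write $|A|$ for volume, and put $\|f\|_{p,B}=(|B|^{-1}\int_B|f|^p)^{1/p}$. Consider the following two conditions.

**(H$_p$)** There is $H$ such that, for every ball $B$ of radius $r\le1$ and every harmonic function $v$ on $2B$,
$$\|\operatorname{Hess}v\|_{p,B}\le Hr^{-1}\|dv\|_{\infty,2B}.$$

**(S$_p$)** $\|\operatorname{Hess}P_tf\|_p\le Ct^{-1}\|f\|_p$ for $0<t\le1$ and $f\in C_c^\infty(M)$.

**Theorem 1.** *Let $\operatorname{Ric}\ge-K$ and $2<q<p<\infty$. Then*
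$$\mathrm{CZ}(p)\Rightarrow(\mathrm S_p)\Rightarrow(\mathrm H_q),\qquad(\mathrm H_p)\Rightarrow\mathrm{CZ}(q).$$
*In the last implication the constant depends only on $n,K,p,q,H$. In particular, for $p_0\in(2,\infty]$, if one of the three conditions holds for all $p\in(2,p_0)$, then so do the other two.*

**Theorem 2.** *Let $\operatorname{Ric}\ge-K$ and $2<q<p<\infty$. Let $E$ be a Euclidean vector bundle of finite rank with a metric connection, and let $L=\nabla^*\nabla+V$, where $V\ge1$ is a smooth symmetric endomorphism. If*
$$\|\nabla e^{-tL}\|_{p\to p}\le Ct^{-1/2},\qquad0<t\le1,\tag{1.1}$$
*then $\nabla L^{-1/2}$ is bounded on $L^q$. Conversely, its boundedness on $L^p$ implies (1.1).*

No assumption is made on the curvature of $E$.

A function $\kappa\ge0$ is in the *Kato class* if $\|\int_0^tP_s\kappa\,ds\|_\infty\to0$ as $t\to0$.

**Theorem 3.** *Let $\operatorname{Ric}\ge-K$.*

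*(a) If $|\mathrm{Rm}|+|\operatorname{Ric}|^2$ is in the Kato class, then CZ$(p)$ holds for all $2<p<\infty$.*

*(b) If $s\ge2$ and $r^2\|\mathrm{Rm}\|_{s,B}$ is uniformly bounded over balls $B$ of radius $r\le1$, then CZ$(p)$ holds for $2<p<2s$.*

*(c) Suppose that $L=dd^*+d^*d+\sigma=\nabla^*\nabla+V$ on $k$-forms has $V\ge1$, for some constant $\sigma$. If $|\mathrm{Rm}|^2$ is in the Kato class, then $\nabla L^{-1/2}$ is bounded on $L^p$ for all $2<p<\infty$. Under the hypothesis of (b), it is bounded for $2<p<2s$.*

Part (a) removes the derivative hypothesis from [CCT, Theorem 1.2] and contains the bounded curvature case. Part (b) requires no smallness.

Call $M$ *noncollapsed* if $|B(x,1)|\ge\nu>0$ for all $x$.

**Theorem 4.**

*(a) For every $n\ge4$ there is a complete Ricci-flat $n$-manifold on which CZ$(p)$ fails for every $p>2$.*

*(b) If $|\operatorname{Ric}|\le K$ and $M$ is noncollapsed, then CZ$(p)$ holds for $2<p<4$. If $n\le4$, it holds for all $2<p<\infty$. The constant depends only on $n,K,\nu,p$.*

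*(c) If $n\ge5$ and $p\ge8$, or if $n\ge6$ and $p>6$, there is a noncollapsed $n$-manifold with bounded Ricci curvature on which CZ$(p)$ fails.*

Thus the range $1<p\le2$ of [CCT] is optimal even for Ricci-flat metrics. Bounded Ricci curvature implies CZ$(p)$ for all $p$ exactly when $n\le3$, where it bounds the full curvature. Together with noncollapsing, it does so exactly when $n\le4$. I do not determine the optimal exponent in (b) for $n\ge5$.

Cheeger and Naber [CN] obtained local $W^{2,p}$ bounds, $p<4$, in the setting of (b) for functions with bounded Laplacian. Here the Laplacian is only controlled in $L^p$.

### The idea

In the scalar theory one subtracts a constant on each ball. A vector bundle has no constant sections, so we subtract an affine combination of the solution's own approximations at larger scales. In a bundle of rank $N$, the approximation errors at any $N+1$ scales are linearly dependent at each point. This forces a stopping-time construction to terminate outside a small set (Lemma 6).

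The surrounding good-$\lambda$ argument follows [ACDH, Sh]. That a qualitative distributional bound suffices is in the spirit of [LO].

## 2. Standard facts

In Sections 2–6 we assume $\operatorname{Ric}\ge-K$ with $K\ge0$. The following facts hold on balls $B$ of radius $r\le10$, with constants depending on $n$ and $K$; see [Li, SC]. Let $\mathcal M$ be the uncentred maximal operator over such balls, and put $\mathcal M_pf=(\mathcal M|f|^p)^{1/p}$.

**(F1)** Volume doubling and the $L^1$ Poincaré inequality hold. Hence $\mathcal M$ is of weak type $(1,1)$ and is bounded on $L^q$ for $q>1$. Let $U$ be a $C^1$ section of a bundle with metric connection over $B=B(x,r)$. Applying the Poincaré inequality to $|U|$ on the balls $B(x,2^{-k}r)$ and summing gives
$$\|U\|_{1,B}\le|U(x)|+Cr\,\mathcal M(1_B\nabla U)(x).\tag{2.1}$$
Since $M$ is noncompact, also $\|w\|_{2,B}\le Cr\|dw\|_{2,B}$ for $w\in H_0^1(B)$.

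**(F2)** If $w\ge0$ and $\Delta w\ge-Kw-b$ weakly on $2B$, with $b\ge0$ constant, then
$$\|w\|_{\infty,\frac32B}\le C(\|w\|_{1,2B}+r^2b).$$
By Bochner's formula this applies, with $b=0$, to $w=|dv|$ for harmonic $v$.

**(F3)** There is $\varphi\in C_c^\infty(2B)$ with $0\le\varphi\le1$, $\varphi=1$ on $\frac32B$, and $r|d\varphi|+r^2|\Delta\varphi|\le C$ [CC].

**(F4)** Let $1<\lambda\le2$. Bochner's formula, integrated against a squared cutoff, gives
$$\|\operatorname{Hess}w\|_{2,B}\le C_\lambda(\|\Delta w\|_{2,\lambda B}+r^{-1}\|dw\|_{2,\lambda B}).$$
For $L=\nabla^*\nabla+V$ with $V\ge0$, Caccioppoli's inequality reads
$$\|\nabla W\|_{2,B}\le C_\lambda(r\|LW\|_{2,\lambda B}+r^{-1}\|W\|_{2,\lambda B}).$$

**(F5)** For $t\le r^2$ we have $P_t1_{M\setminus B(y,r)}(y)\le Ce^{-cr^2/t}$. If $A$ is at distance $d$ from $\operatorname{supp}f$, the Davies–Gaffney estimate [ACDH, BDG] gives
$$\|P_tf\|_{L^2(A)}+t\|\Delta P_tf\|_{L^2(A)}\le Ce^{-cd^2/t}\|f\|_2.$$

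## 3. A real-variable theorem for sections

**Proposition 5.** *Let $E$ be a Euclidean bundle of rank $N$ with a metric connection, and let $1<q<p<\infty$. Let $X$ be a $C^1$ section and $F\ge0$ a measurable function. Suppose that each ball $B$ of radius $r\le1$ is assigned a $C^1$ section $X_B$ over $2B$, and that the following hold for all $x\in B$.*

**(A)** $\ |X-X_B|(x)+\|X-X_B\|_{1,2B}+r\|\nabla(X-X_B)\|_{1,2B}\le rF(x)$.

**(B)** *If $W=\sum c_iX_{B_i}$ is a finite real combination, where the $B_i$ have radii in $[r,1]$ and $2B\subset2B_i$, then*
$$\|\nabla W\|_{p,B}\le Hr^{-1}\|W\|_{1,2B}+F(x)\sum|c_i|.$$

*Then $\|\nabla X\|_q\le C(\|F\|_q+\|X\|_q)$, with $C=C(n,K,N,p,q,H)$.*

### Cubes

Fix an integer $J$. Unless indicated, constants do not depend on $J$. For $0\le j\le J$ choose a maximal $4^{-j-1}$-separated set $\mathcal N_j\subset M$. Send each point of $M$ to a nearest point of $\mathcal N_J$, and each point of $\mathcal N_{j+1}$ to a nearest point of $\mathcal N_j$, breaking ties by a fixed enumeration.

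The points eventually sent to $z\in\mathcal N_j$ form a *cube* $Q$ of generation $j$. Put
$$r_Q=4^{-j},\qquad B_Q=B(z,r_Q),\qquad X_Q=X_{B_Q}.$$
The generations are nested partitions of $M$. Cubes are labelled by their generation, and $Q\preceq R$ means that $Q$ is $R$ or a descendant of $R$.

Summing a geometric series gives $B(z,r_Q/24)\subset Q\subset B(z,r_Q/3)$. Hence $|Q|\simeq|B_Q|$. Moreover, if $Q'$ is a strict descendant of $Q$ and $x\in Q'$, then
$$2B_{Q'}\subset B(x,\tfrac73r_{Q'})\subset B_Q.\tag{3.1}$$

If $Q'$ is a child of $Q$ and $x\in Q'$, then (A) and doubling give $\|X_{Q'}-X_Q\|_{1,2B_{Q'}}\le Cr_{Q'}F(x)$. By (B),
$$\|\nabla(X_{Q'}-X_Q)\|_{p,B_{Q'}}\le CF(x).\tag{3.2}$$

### The main lemma

**Lemma 6.** *For every $\varepsilon>0$ there is $A=A(\varepsilon,n,K,N,p,H)\ge1$ such that, for every cube $R$ and every $\tau>0$,*
$$\Big|\Big\{x\in R:\ F(x)\le\tau,\ \max_{x\in Q\preceq R}\|\nabla(X_Q-X_R)\|_{p,B_Q}>A\tau\Big\}\Big|\le\varepsilon|R|.$$

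*Proof.* By homogeneity take $\tau=1$. We may assume that $\Omega=\{x\in R:F(x)\le1\}$ is nonempty. Put
$$Y=X-X_R,\qquad Y_Q=X_Q-X_R,\qquad h(Q)=\|\nabla Y_Q\|_{p,B_Q}.$$
Then $h(R)=0$. By (3.2), $h(Q')\le C(h(Q)+1)$ whenever $Q'$ is a child of $Q\preceq R$ that meets $\Omega$.

*Stopping cubes.* Let $\Lambda>1$, to be chosen last. For $1\le k\le N+2$, let $\mathcal S_k$ consist of the maximal cubes $Q\preceq R$ that meet $\Omega$ and have $h(Q)>\Lambda^k$. These cubes are disjoint, and comparison with their parents gives
$$\Lambda^k<h(Q)\le C_0\Lambda^k,\qquad Q\in\mathcal S_k,\tag{3.3}$$
with $C_0$ independent of $\Lambda$. We require $\Lambda>C_0$.

*The exceptional set.* For $D\ge1$, let $Z$ be the union of
$$\{x\in R:\mathcal M(1_{B_R}\nabla Y)(x)>D\}$$
and all the sets
$$\{x\in Q:\mathcal M_p(1_{B_Q}\nabla Y_Q)(x)>D\Lambda^k\},\qquad Q\in\mathcal S_k,\quad k\le N+1.$$
By (A), (3.3) and the weak $(1,1)$ inequality, $|Z|\le C|R|/D$. Fix $D$, independently of $\Lambda$, so that $|Z|\le\varepsilon|R|$.

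Suppose that some $x\in\Omega\setminus Z$ lies in a cube $Q\preceq R$ with $h(Q)>\Lambda^{N+2}$. We show that this is impossible when $\Lambda$ is large. The lemma then follows with $A=\Lambda^{N+2}$.

*Linear dependence.* For each $k\le N+2$, the point $x$ lies in a cube $Q_k\in\mathcal S_k$. By (3.3), $Q_{k+1}$ is a strict descendant of $Q_k$. Write $r_k=r_{Q_k}$ and
$$\eta_k=(X-X_{Q_k})(x)\in E_x.$$
By (A), $|\eta_k|\le r_k$. Since $\dim E_x=N$, there is a relation
$$\sum_{k=1}^{N+1}a_k\eta_k=0,\qquad\max|a_k|=1.$$
Each $a_k$ is a difference of consecutive partial sums. Hence, for some $2\le m\le N+2$, the sum $S=\sum_{k<m}a_k$ satisfies $|S|\ge\frac12$.

Put $c_k=a_k/S$ for $k<m$, so that $|c_k|\le2$ and $\sum_{k<m}c_k=1$. Define
$$U=X-\sum_{k<m}c_kX_{Q_k}=Y-\sum_{k<m}c_kY_{Q_k}.$$
The relation gives
$$|U(x)|=\Big|S^{-1}\sum_{k=m}^{N+1}a_k\eta_k\Big|\le3r_m,$$
where the sum is empty if $m=N+2$.

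*The contradiction.* By (3.1), the ball $B^*=B(x,\frac73r_m)$ contains $2B_{Q_m}$ and lies in $B_R$ and in each $B_{Q_k}$ with $k<m$. Since $x\notin Z$,
$$\mathcal M(1_{B^*}\nabla U)(x)\le CD\Lambda^{m-1}.$$
Now (2.1) yields
$$\|U\|_{1,2B_{Q_m}}\le Cr_mD\Lambda^{m-1}.$$
By (A), the same bound holds for
$$W=U-(X-X_{Q_m})=X_{Q_m}-\sum_{k<m}c_kX_{Q_k}.$$
Therefore (B) gives $\|\nabla W\|_{p,B_{Q_m}}\le CD\Lambda^{m-1}$.

Finally, $Y_{Q_m}=W+\sum_{k<m}c_kY_{Q_k}$. Since $x\notin Z$, we have $\|\nabla Y_{Q_k}\|_{p,B_{Q_m}}\le D\Lambda^k$ for $k<m$. Thus
$$\Lambda^m<h(Q_m)\le C_1D\Lambda^{m-1},$$
with $C_1$ independent of $\Lambda$. This is false for $\Lambda>\max(C_0,C_1D)$. ∎

### Proof of Proposition 5

We may assume $F,X\in L^q$. Put
$$b(Q)=\|\nabla X_Q\|_{p,B_Q},\qquad G(x)=\max_{Q\ni x}b(Q).$$
Let $G_0(x)$ be the value of $b$ on the generation-zero cube containing $x$. By (A) and (B), $G_0\le C(\mathcal MX+F)$. By (3.2), $G\le C_J(G_0+F)$, so $G\in L^q$.

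Let $T\ge1$, and take $A$ from Lemma 6 with $\varepsilon=T^{-p}$. For $\lambda>0$, the set $\{G>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $b(R)>\lambda$. For such a cube consider
$$\Omega_R=\{x\in R:\ G(x)>2T\lambda,\ F(x)\le\lambda/A,\ G_0(x)\le\lambda\}.$$
If $\Omega_R$ is nonempty, then $R$ has a parent, and (3.2) gives $b(R)\le C\lambda$.

Each $x\in\Omega_R$ lies in some $Q\preceq R$ with $b(Q)>2T\lambda$. Hence
$$\mathcal M_p(1_{B_R}\nabla X_R)(x)>T\lambda\qquad\text{or}\qquad\|\nabla(X_Q-X_R)\|_{p,B_Q}>\lambda.$$
The weak type inequality and Lemma 6, with $\tau=\lambda/A$, give $|\Omega_R|\le CT^{-p}|R|$. Summing over $R$,
$$|\{G>2T\lambda\}|\le CT^{-p}|\{G>\lambda\}|+|\{F>\lambda/A\}|+|\{G_0>\lambda\}|.$$
Integration against $\lambda^{q-1}d\lambda$ gives
$$\|G\|_q^q\le CT^{q-p}\|G\|_q^q+C_T(\|F\|_q^q+\|G_0\|_q^q).$$
Choosing $T$ large, we obtain $\|G\|_q\le C(\|F\|_q+\|X\|_q)$, uniformly in $J$.

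If $Q\ni x$ has generation $J$, then (A) gives $\|\nabla X\|_{1,B_Q}\le G(x)+CF(x)$. The left side tends to $|\nabla X|(x)$ as $J\to\infty$. Fatou's lemma finishes the proof. ∎

## 4. Proof of Theorem 1

### (H$_p$) implies CZ$(q)$

Let $u\in C_c^\infty(M)$ and $f=\Delta u$. For a ball $D$ of radius $\rho\le3$, let $u_D$ be the harmonic function on $D$ with $u-u_D\in H_0^1(D)$. Testing the equation with $u-u_D$ and using (F1),
$$\rho^{-1}\|u-u_D\|_{2,D}+\|d(u-u_D)\|_{2,D}\le C\rho\|f\|_{2,D}.\tag{4.1}$$
We apply Proposition 5 with
$$E=T^*M,\qquad X=du,\qquad X_B=du_{3B},\qquad F=C\mathcal M_2f.$$

Let $x\in B$. Put $D_0=3B$ and $D_k=B(x,2^{-k}r)$ for $k\ge1$. The function $u_{D_k}-u_{D_{k+1}}$ is harmonic on $D_{k+1}$, so (F2) and (4.1) give
$$|du_{D_k}-du_{D_{k+1}}|(x)\le C2^{-k}r\,\mathcal M_2f(x).$$
Since $f$ is bounded, (4.1) and the interior gradient estimate in a fixed chart around $x$ show that $du_{D_k}(x)\to du(x)$. Summing over $k$ bounds the first term of (A). The other two terms are bounded by (4.1) and (F4).

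In (B), $W=dv$ with $v$ harmonic on $2B$. Cover $B$ by boundedly many balls of radius $r/4$ centred in $B$. Then (H$_p$) and (F2) give
$$\|\nabla W\|_{p,B}\le CHr^{-1}\|W\|_{\infty,\frac32B}\le CHr^{-1}\|W\|_{1,2B}.$$

Since $q>2$, Proposition 5 gives $\|\operatorname{Hess}u\|_q\le C(\|f\|_q+\|du\|_q)$. To bound the last term, take $B=B(x,1)$. By (A), (F2), (F4) and (4.1),
$$|du|(x)\le F(x)+C\|u_{3B}\|_{2,3B}\le C(\mathcal M_2f+\mathcal M_2u)(x).$$
This proves CZ$(q)$.

### CZ$(p)$ implies (S$_p$)

The space $C_c^\infty(M)$ is a core for $\Delta$ on $L^p$ [GP2, Appendix], so CZ$(p)$ applies to $P_tf$. Analyticity of the semigroup [St] gives $\|\Delta P_tf\|_p\le Ct^{-1}\|f\|_p$, and (S$_p$) follows.

### (S$_p$) implies (H$_q$)

Let $v$ be harmonic on $2B$, vanish at the centre, and satisfy $|dv|\le1$. With $\varphi$ from (F3), put $\psi=\varphi v$ and $f=\Delta\psi$. Then $|\psi|\le2r$, $|f|\le C/r$, and $f=0$ on $\frac32B$. We have
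$$\psi=P_{r^2}\psi-\int_0^{r^2}P_tf\,dt.$$
By (S$_p$),
$$\|\operatorname{Hess}P_{r^2}\psi\|_{p,B}\le C/r,\qquad\|\operatorname{Hess}P_tf\|_{p,B}\le C/(rt).$$
By (F4) and (F5),
$$\|\operatorname{Hess}P_tf\|_{2,B}\le C\big(\|\Delta P_tf\|_{2,\frac54B}+r^{-2}\|P_tf\|_{2,\frac54B}\big)\le Cr^{-3}.$$
Hölder's inequality then gives $\|\operatorname{Hess}P_tf\|_{q,B}\le Cr^{-3}(r^2/t)^\theta$ for some $\theta<1$. Integrating in $t$ yields $\|\operatorname{Hess}v\|_{q,B}\le C/r$. ∎

## 5. Proof of Theorem 2

We use the domination $|e^{-tL}f|\le e^{-t}P_t|f|$ [Gü]. With Stein interpolation, it shows that $e^{-tL}$ is a bounded analytic semigroup on $L^p$. Hence $\|\sqrt L\,e^{-tL}\|_{p\to p}\le Ct^{-1/2}$, which proves the converse statement.

For the direct statement we pass through a local estimate, for smooth sections $W$ over $2B$ and $r\le1$:
$$\|\nabla W\|_{p,B}\le C\big(r^{-1}\|W\|_{\infty,2B}+r\|LW\|_{\infty,2B}\big).\tag{5.1}$$

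### Step 1: (1.1) implies (5.1)

For $U\in C_c^\infty(E)$ and $\tau\le1$, write $U=e^{-\tau^2L}U+\int_0^{\tau^2}e^{-tL}LU\,dt$. Then
$$\|\nabla U\|_p\le C(\tau^{-1}\|U\|_p+\tau\|LU\|_p).$$
Let $B=B(z,r)$, and let $\mathcal F$ be the family of balls $B'=B(y,\rho)$ with $d(y,z)+4\rho\le\frac32r$. Put
$$D=\|W\|_{L^p(2B)}+r^2\|LW\|_{L^p(2B)}.$$
Take $U=\varphi W$, with $\varphi$ the cutoff (F3) for $B'$, and take $\tau=\varepsilon\rho$. This gives
$$\rho\|\nabla W\|_{L^p(B')}\le C\varepsilon\rho\|\nabla W\|_{L^p(2B')}+C_\varepsilon D.$$
Let $\Theta<\infty$ be the supremum of the left side over $\mathcal F$. The ball $2B'$ is covered by boundedly many balls of radius $\rho/2$ centred in it, and these belong to $\mathcal F$. Thus $\Theta\le C\varepsilon\Theta+C_\varepsilon D$, and for small $\varepsilon$ we get $\Theta\le CD$. Covering $B$ by balls of radius $r/8$ centred in $B$ proves (5.1).

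### Step 2: (5.1) implies boundedness on $L^q$

Let $f\in C_c^\infty(E)$ and put
$$X=L^{-1/2}f,\qquad X_B=e^{-r\sqrt L}X,\qquad\Phi=\sup_{t>0}(P_t|f|^2)^{1/2},\qquad F=C(\Phi+\mathcal M_2\Phi).$$
The sections $X$ and $X_B$ are smooth by elliptic regularity. Domination gives $\|X\|_q\le\|f\|_q$. Stein's maximal theorem [St] gives $\|F\|_q\le C\|f\|_q$. It remains to check (A) and (B).

Recall the subordination formula
$$e^{-r\sqrt L}=\int_0^\infty m_r(t)e^{-tL}dt,\qquad m_r(t)=\frac r{\sqrt{4\pi}}\,t^{-3/2}e^{-r^2/4t}.$$
Since $|\partial_rm_r|\le Cr^{-1}m_{r/2}$, every smooth section $f'$ with $|f'|\le|f|$ satisfies
$$|e^{-r\sqrt L}f'|\le\Phi,\qquad|\sqrt L\,e^{-r\sqrt L}f'|\le\frac Cr\,e^{-\frac r2\sqrt{-\Delta}}|f|\le\frac Cr\,\Phi.\tag{5.2}$$

*Condition (B).* The function $(y,s)\mapsto e^{-s\sqrt{-\Delta}}|f|(y)$ is nonnegative and harmonic on $M\times(0,\infty)$. Harnack's inequality and (5.2) give $\|LX_B\|_{\infty,2B}\le Cr^{-1}\Phi(x)$ for every $x\in2B$. Thus, for $W$ and $x$ as in (B),
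$$\|LW\|_{\infty,2B}\le Cr^{-1}\Phi(x)\sum|c_i|.$$
Kato's inequality gives $\Delta|W|\ge-|LW|$. Now (F2), together with (5.1) on balls of radius $r/4$, proves (B).

*Condition (A).* We have $X-X_B=\int_0^re^{-s\sqrt L}f\,ds$, so $|X-X_B|\le r\Phi$. This bounds the first two terms.

For the third, choose a smooth $0\le\chi\le1$ that equals $1$ on $4B$ and is supported in $5B$. Put
$$f_1=\chi f,\qquad f_2=f-f_1,\qquad U_i=\int_0^re^{-s\sqrt L}f_i\,ds.$$
Then $\|\nabla U_1\|_2\le\|\sqrt L\,U_1\|_2\le\|f_1\|_2$.

On $3B$ the section $f_2$ vanishes, and Cauchy–Schwarz and (F5) give $P_t|f_2|\le C\min(1,t/r^2)\Phi$. Hence, on $3B$,
$$|\sqrt Lf_2|=C\Big|\int_0^\infty(f_2-e^{-tL}f_2)\,t^{-3/2}dt\Big|\le Cr^{-1}\Phi.$$
Since $LU_2=\sqrt Lf_2-\sqrt L\,e^{-r\sqrt L}f_2$, (5.2) gives $r^{-1}|U_2|+r|LU_2|\le C\Phi$ on $3B$. Using (F4) for $U_2$, and $|f|\le\Phi$ for $U_1$, we obtain
$$\|\nabla(X-X_B)\|_{2,2B}\le C\mathcal M_2\Phi(x),\qquad x\in B.$$
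This proves (A), and Proposition 5 applies. ∎

## 6. Curvature conditions

### Proof of Theorem 3

We verify (H$_p$) for parts (a) and (b), and (5.1) for part (c). Rescale so that $B$ has radius $1$. In (c) this replaces $L$ by $r^2L$.

In (a) and (b), let $W=dv$ with $v$ harmonic and $|W|\le1$ on $2B$. In (c), let $W$ be a form with $|W|\le1$ and $|LW|\le1$ on $2B$. In both cases $h=\nabla W$ satisfies an equation
$$-\nabla^*\nabla h=T+\operatorname{div}S,\qquad|T|\le\kappa_1|h|,\quad|S|\le\kappa_2,\tag{6.1}$$
with $\kappa_1=C|\mathrm{Rm}|$.

Indeed, commuting derivatives gives, with $R^E$ the bundle curvature,
$$\nabla_k\nabla_k\nabla_iW=\nabla_k\big(R^E_{ki}W-\delta_{ki}\nabla^*\nabla W\big)+R^E_{ki}\nabla_kW+\operatorname{Ric}_{il}\nabla_lW.$$
So in (c) we may take $\kappa_2=C(1+|\mathrm{Rm}|)$. For $W=dv$, the contracted Bianchi identity gives
$$\nabla_k\nabla_kh_{ij}=(\mathrm{Rm}*h)_{ij}+(\nabla_i\operatorname{Ric}_{jl}+\nabla_j\operatorname{Ric}_{il}-\nabla_l\operatorname{Ric}_{ij})\nabla_lv.$$
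Moving the derivatives off $\operatorname{Ric}$, we may take $\kappa_2=C|\operatorname{Ric}|$.

Let $0\le\varphi\le1$ be smooth, equal to $1$ on $B$, supported in $\frac32B$, and satisfy $|d\varphi|\le3$. Put $a=(1+|h|^2)^{1/2}$. For real $m\ge2$ define
$$I_m=\int\varphi^{m+2}a^{m-2}|\nabla h|^2,\qquad J_m=\int(\varphi a)^m.$$
Test (6.1) with $\varphi^{m+2}a^{m-2}h$. On the left, the term in which $a^{m-2}$ is differentiated has a favourable sign. Cauchy–Schwarz then gives
$$I_m\le CJ_m+C\int\varphi^{m+2}(\kappa_1a^m+\kappa_2^2a^{m-2}).\tag{6.2}$$
Next write $a^2=1+\langle h,\nabla W\rangle$, integrate by parts, and use $|W|\le1$:
$$J_{m+2}\le J_m+C\int\varphi^{m+2}a^m|\nabla h|+C\int(\varphi a)^{m+1}\le J_m+CJ_{m+2}^{1/2}(I_m+J_m)^{1/2}.$$
Hence
$$J_{m+2}\le C(I_m+J_m).\tag{6.3}$$

*The Kato hypotheses.* Every Kato function $\kappa$ satisfies
$$\int\kappa\psi^2\le\varepsilon\int|d\psi|^2+C_\varepsilon\int\psi^2$$
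for all $\varepsilon>0$ and compactly supported Lipschitz $\psi$ [Gü]. This holds for $\kappa=\kappa_1+\kappa_2^2$ with constants independent of the rescaling, because $r\le1$.

Take $\psi=\varphi^{(m+2)/2}a^{m/2}$. Then $\int|d\psi|^2\le C(I_m+J_m)$ and $\int\psi^2\le J_m$. For small $\varepsilon$, (6.2) gives $I_m\le CJ_m$, and so $J_{m+2}\le CJ_m$. By (F4), $J_2\le C|B|$. Induction bounds $\|h\|_{p,B}$ for every finite $p$.

*The integral hypothesis.* Take $m=2s-2$ and $\kappa=1+|\mathrm{Rm}|$. By (6.2), (6.3) and Young's inequality,
$$J_{2s}\le C\int_{\frac32B}\big(\kappa(\varphi a)^{2s-2}+\kappa^2(\varphi a)^{2s-4}\big)\le\tfrac12J_{2s}+C\int_{\frac32B}\kappa^s.$$
Thus $\|h\|_{2s,B}\le C$.

Theorem 1 and Step 2 of Section 5 now give all three parts. ∎

### Proof of Theorem 4(b)

Jiang and Naber [JN] proved that $|\operatorname{Ric}|\le K$ and $|B(x,1)|\ge\nu$ imply $\|\mathrm{Rm}\|_{2,B(x,1)}\le C(n,K,\nu)$. By Bishop–Gromov this applies uniformly to the metrics $r^{-2}g$ with $r\le1$. Theorem 3(b) with $s=2$ therefore gives CZ$(p)$ for $2<p<4$.

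If $n\le3$, then $\mathrm{Rm}$ is bounded and every $s$ is allowed.

Let $n=4$, and let $\rho(x)$ be the $C^{1,1/2}$ harmonic radius, truncated at $1$. We use two results on noncollapsed manifolds with bounded Ricci curvature [An, CC, CN].

* A pointed Gromov–Hausdorff limit has a singular set of codimension at least four. Off this set the convergence is $C^{1,\alpha}$ for every $\alpha<1$.
* For each unit ball $B$ and $0<t\le1$, $\ |\{x\in B:\rho(x)<t\}|\le Ct^3$.

**Lemma 7.** *Given $\eta\in(0,1)$ and $\nu>0$, there are $\theta,\delta\in(0,\frac12)$ with the following property. Suppose that a complete four-manifold satisfies $|\operatorname{Ric}|\le\delta$, $|B(x,1)|\ge\nu$, $\rho(x)\le\delta$, and*
$$\Big|\frac{|B(x,t)|}{t^4|B(x,1)|}-1\Big|\le\delta\qquad\text{for }\delta\le t\le\delta^{-1}.$$
*Then every bounded harmonic function $v$ on $B(x,1)$ satisfies*
$$\sup_{B(x,\theta)}|v-v(x)|\le\theta^{2-\eta}\sup_{B(x,1)}|v-v(x)|.$$

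*Proof.* There is $C_0$ such that $|w(y)|\le C_0|y|^2$ whenever $w$ is harmonic on the unit ball of $\mathbb R^4$, $|w|\le1$, $w(0)=0$ and $dw(0)=0$. Fix $\theta$ with $C_0\theta^\eta<1$.

Suppose there are counterexamples with $\delta_i\to0$, normalized by $v_i(x_i)=0$ and $\sup|v_i|=1$. By the Cheeger–Colding volume cone theorem [CC], a subsequence converges to a metric cone with vertex $\lim x_i$. Its singular set is dilation invariant and has dimension zero, so it contains at most the vertex. The link is therefore a smooth positive Einstein three-manifold, and the cone is $\mathbb R^4/\Gamma$ with $\Gamma$ acting freely on $S^3$. Since $\rho(x_i)\to0$, the group $\Gamma$ is nontrivial.

By the Cheng–Yau gradient estimate, a subsequence of the $v_i$ converges locally uniformly. The limit lifts to a bounded $\Gamma$-invariant harmonic function $w$ on the punctured unit ball, which extends across $0$. The vector $\nabla w(0)$ is fixed by $\Gamma$, so it vanishes. Hence $|w|\le C_0\theta^2<\theta^{2-\eta}$ on the closed ball of radius $\theta$, a contradiction. ∎

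To prove (H$_p$), rescale $B$ to radius $1$. Let $v$ be harmonic with $|dv|\le1$ on $2B$, and let $x\in B$. Consider the scales $\theta^k\in[\rho(x),1]$.

The Bishop–Gromov ratio at $x$ is monotone and lies between two positive constants. Hence the volume pinching hypothesis of Lemma 7 holds, after rescaling, at all but $C(K,\nu,\eta)$ of these scales. The hypotheses on $\operatorname{Ric}$ and $\rho$ exclude only boundedly many more, at the two ends of the range.

Apply the lemma at the remaining scales, and monotonicity of the supremum at the excluded ones. This gives
$$\sup_{B(x,\rho(x))}|v-v(x)|\le C_\eta\,\rho(x)^{2-\eta}.$$
Schauder estimates in harmonic coordinates give $|\operatorname{Hess}v|(x)\le C_\eta\rho(x)^{-\eta}$. If $\eta p<3$, the volume estimate for $\{\rho<t\}$ yields (H$_p$). Thus (H$_p$) holds for all finite $p$, and Theorem 1 applies. ∎

## 7. Counterexamples

As in [DN], both constructions approximate a singular space carrying a harmonic function whose Hessian is not in $L^p$. Taking products with flat tori preserves the hypotheses and the failure of CZ$(p)$. It therefore suffices to work in the lowest dimensions.

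### Proof of Theorem 4(a)

We use the Gibbons–Hawking ansatz with infinitely many centres, as in [AKL]. The centres are arranged in increasingly dense strings, modelled on the Ooguri–Vafa metric. In $\mathbb R^3$ put
$$z_k=4^ke_1,\qquad a_{k,j}=z_k+jk^{-2}e_3\quad(1\le j\le k),\qquad V(x)=1+\sum_{k\ge1}\sum_{j=1}^k\frac1{2|x-a_{k,j}|}.$$
The series converges away from the centres because $\sum k4^{-k}<\infty$.

Over the complement of the centres, take a circle bundle with connection $\vartheta$ satisfying $d\vartheta=*dV$. The metric
$$g=V\,dx^2+V^{-1}\vartheta^2$$
is hyperkähler, hence Ricci-flat, and extends smoothly when one point is added over each centre. The projection of the resulting manifold $M$ to $\mathbb R^3$ is proper. It is $1$-Lipschitz because $V\ge1$. So $M$ is complete.

The volume measure projects to $2\pi V\,dx$. For a function $w$ of $x$,
$$|dw|_g^2=V^{-1}|\nabla_xw|^2,\qquad\Delta_gw=V^{-1}\Delta_xw.$$
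In particular $x_1$ is harmonic, and Bochner's formula gives, away from the centres,
$$|\operatorname{Hess}x_1|^2=\tfrac12\Delta_g(V^{-1})=V^{-4}|\nabla_xV|^2.$$

For large $k$ put $y=k(x-z_k)$ and $V=k^2U_k(y)$. On $\{|y|<4\}$,
$$U_k(y)=\frac1{2k}\sum_{j=1}^k\frac1{|y-\frac jke_3|}+O(k^{-2}),$$
and the error term is harmonic. Hence, in $C^1_{\rm loc}$ away from the segment $[0,e_3]$,
$$U_k\longrightarrow U(y)=\frac12\int_0^1\frac{dt}{|y-te_3|}.$$
In the coordinates $y$, the projected measure is $2\pi k^{-1}U_k\,dy$, and
$$\Delta_gw=U_k^{-1}\Delta_yw,\qquad|\operatorname{Hess}y_1|=U_k^{-2}|\nabla_yU_k|.$$

Fix $\chi\in C_c^\infty(\{|y|<3\})$ equal to $1$ for $|y|\le2$, and set $u_k=\chi(y)y_1\in C_c^\infty(M)$. On $\{|y|<3\}$ we have $U_k\ge\frac18$ and $\int U_k\,dy\le C$. Therefore
$$k\big(\|u_k\|_p^p+\|\Delta u_k\|_p^p\big)\le C_p.$$

Let $\varrho$ be the distance to the $y_3$-axis. For $\frac14<y_3<\frac34$ and $\varrho<\frac14$, the formula for $U$ gives $U\le C\log(1/\varrho)$ and $|\nabla U|\ge c/\varrho$. By Fatou's lemma,
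$$\liminf_{k\to\infty}k\|\operatorname{Hess}u_k\|_p^p\ge2\pi\int_{|y|<2}|\nabla U|^pU^{1-2p}\,dy\ge c\int_0^{1/4}\varrho^{1-p}\Big(\log\frac1\varrho\Big)^{1-2p}d\varrho.$$
The last integral is infinite for every $p>2$. So CZ$(p)$ fails for every $p>2$. ∎

### Proof of Theorem 4(c)

**Lemma 8.** *Let $(M_0,g)$ be a complete Ricci-flat $n$-manifold, $n\ge3$, smoothly asymptotic to a cone $(C(Y),d\varrho^2+\varrho^2g_Y)$ with $Y$ a closed connected manifold. Suppose the cone has a nonzero harmonic function $w$ that is homogeneous of degree $\alpha\in(1,2)$. Then there is a complete noncollapsed $n$-manifold with bounded Ricci curvature on which CZ$(p)$ fails for all $p\ge n/(2-\alpha)$.*

*Proof.* Let $M_k=(M_0,k^{-2}g)$, with its end identified with part of the cone by dilation. The metrics converge smoothly to the cone metric on compact subsets of $\{\varrho>0\}$. We include the compact core in each set $\{\varrho<t\}\subset M_k$.

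For large $k$, use a fixed cutoff on $\{4\le\varrho\le5\}$ to interpolate to the cylinder metric $d\varrho^2+g_Y$. Cut at $\varrho=7$ and take the double. Join successive doubles into an infinite chain by connected sums in their cylindrical parts, always using the same neck.

The modified regions have uniformly bounded geometry, and the rest is Ricci-flat. So the resulting complete manifold has bounded Ricci curvature. It is noncollapsed by Bishop–Gromov, since $M_0$ has Euclidean volume growth.

Let $v_k$ be harmonic on $\{\varrho<3\}\subset M_k$ with boundary values $w$. The $v_k$ are uniformly bounded. By interior and boundary Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\{0<\varrho\le3\})$ to a bounded harmonic function with the same boundary values. Comparison with $\varepsilon\varrho^{2-n}$ shows that this limit is $w$.

Set $u_k=\chi(\varrho)v_k$, where $\chi=1$ for $\varrho\le1$ and $\chi=0$ for $\varrho\ge2$. Then $\|u_k\|_p+\|\Delta u_k\|_p$ is bounded.

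Since $\alpha>1$, the function $|dw|$ is not constant, so $\operatorname{Hess}w\not\equiv0$. Its norm is homogeneous of degree $\alpha-2$. It is therefore not in $L^p(\{\varrho<1\})$ when $p(2-\alpha)\ge n$. By Fatou's lemma, $\|\operatorname{Hess}u_k\|_p\to\infty$ along the subsequence. ∎

*Dimension five.* Böhm [Bö] constructed a complete Ricci-flat metric on $\mathbb R^3\times S^2$ asymptotic to the Ricci-flat cone over $S^2\times S^2$. Each factor of the link has curvature $3$, and hence first eigenvalue $6$. So the cone has a homogeneous harmonic function whose degree solves $\alpha(\alpha+3)=6$. Then $1<\alpha<\frac{11}8$, so $5/(2-\alpha)<8$, and Lemma 8 covers all $p\ge8$.

*Dimension six.* For $\ell\ge2$, Collins and Székelyhidi [CS, Theorem 8.1] proved that the isolated singularity
$$\{z_1z_2+z_3^\ell+z_4^{2\ell-1}=0\}\subset\mathbb C^4$$
carries a Ricci-flat Kähler cone metric in which $z_4$ has degree $\alpha_\ell=3\ell/(3\ell-1)$. Conlon and Hein [CH] proved that every smooth affine deformation of negative weight of a Calabi–Yau cone carries an asymptotically conical Ricci-flat Kähler metric. This applies to
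$$\{z_1z_2+z_3^\ell+z_4^{2\ell-1}=1\}.$$
Apply Lemma 8 with $w=\operatorname{Re}z_4$. Since $6/(2-\alpha_\ell)\to6$ as $\ell\to\infty$, every $p>6$ is covered. ∎
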